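\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand*{\C}{\mathbb C}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\hatC}{\hat C}
\newcommand*{\Ooo}{\mathcal O}
\DeclareMathOperator{\pr}{pr}
\let\ph\varphi

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{remark}
\newtheorem{note}[proposition]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title[Projections of nodal curves and adjoint systems]{On projections of
nodal plane curves and adjoint linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $C\subset\PP^2$ be a general enough nodal curve of degree $d>2$.
Burman and Lvovski showed that a simply ramified covering of the line
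having the branch points of a projection of $C$ is equivalent to this
projection exactly when it extends to a finite morphism
$f\colon X\to(\PP^2)^*$ with smooth $X$ and branch curve $C^*$
(four-sheeted coverings are excluded if $C$ is a smooth cubic).

We give a short proof of this theorem that uses neither monodromy nor
local normal forms of~$f$. It rests on the fact that the divisor
$K_X+2H$, where $H$ is the pullback of a line, has self-intersection
index $\deg f-d$.
\end{abstract}

\maketitle

\section{Introduction}

Consider an irreducible nodal curve $C\subset\PP^2$ of degree $d>2$,
with normalization $\nu\colon\hatC\to C$ and dual curve
$C^*\subset(\PP^2)^*$. The lines through a point $p\notin C$ form a line
$p^\perp$ in the dual plane, and projection from $p$ gives a morphism
$\pr_p\circ\nu\colon\hatC\to p^\perp$ of degree $d$, branched over
$p^\perp\cap C^*$. As a rule, many other coverings of $p^\perp$ have the
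same branch points. Burman and Lvovski~\cite{BL} found a property that
distinguishes the projection among them. The purpose of this paper is to
prove their theorem in a simpler way.

\subsubsection*{Problem background}
The question is closely related to the Chisini conjecture, according to
which a generic covering of the plane of degree at least $5$ is
determined by its branch curve. Kulikov~\cite{Ku99} obtained a numerical
condition for uniqueness by applying the Hodge index theorem on the
normalized fiber product of two coverings, and Nemirovski~\cite{Ne}
deduced from it the conjecture in degrees at least~$12$. As is explained
in~\cite{BL}, Theorem~10 of~\cite{Ku99} implies Theorem~\ref{th.main}
below for $d\ge7$ and for some singular curves of degrees $5$ and~$6$.
Kulikov later treated duals of arbitrary immersed curves, for coverings
with prescribed local monodromy, assuming $d\ge8$ (or $d\ge12$ in the
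rational case); see the survey~\cite{Ku23}.

The proof in~\cite{BL} is the only one known to us that covers all
$d>2$. It begins with local normal forms of the covering, derived from
the Grauert--Remmert theorem. The Fulton--Deligne theorem on the
commutativity of $\pi_1(\PP^2\setminus C)$ and the Picard--Lefschetz
formula then show that the preimage of a general tangent to $C^*$ has two
components. These are analyzed by means of the Hodge index theorem, the
invariant cycle theorem, Kodaira vanishing, and a characterization
of~$\PP^2$. Lastly, a constructibility result from EGA~IV is used to
assemble the components into a family.

\subsubsection*{Main results}
We prove the main theorem of~\cite{BL} at full strength. Its terms are
explained in Definitions~\ref{def:simple} and~\ref{def:general}.

\begin{theorem}[{\cite[Theorem 1.1]{BL}}]\label{th.main}
Let $C\subset\PP^2$ be a general enough nodal curve of degree $d>2$, and
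let $p\in\PP^2\setminus C$ be a point for which $\pr_p\circ\nu$ has
simple ramification. Let $\pi\colon C'\to p^\perp$ be a morphism from a
smooth projective curve, with simple ramification and with branch locus
$p^\perp\cap C^*$. Exclude the case in which $C$ is a smooth cubic and
$\deg\pi=4$. Then each of the following conditions implies the other.

\textup{(a)} One has $\pi=\pr_p\circ\nu\circ\ph$ for some isomorphism
$\ph\colon C'\to\hatC$.

\textup{(b)} One has $\pi=f\circ\ph$, where $f\colon X\to(\PP^2)^*$ is a
finite morphism from a smooth projective surface, the branch locus of $f$
is $C^*$, and $\ph\colon C'\to f^{-1}(p^\perp)$ is an isomorphism.
\end{theorem}

Here is the idea of our proof of $(\mathrm b)\Rightarrow(\mathrm a)$.
Let $H$ be the pullback of a line under $f$, and put $D=K_X+2H$. The
ramification curve of $f$ is isomorphic to $\hatC$, and the adjunction
formula for it amounts to
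\[
(D,D)=\deg f-d.
\]
The system $|D|$ has no base points. If $(D,D)>0$, its general member is
an irreducible curve of genus at most $3-d$, which leads at once to the
excluded case. If $(D,D)=0$, then $|D|$ maps $X$ onto $\hatC$, and $f$
takes the fibers isomorphically to the tangents of~$C^*$. This
determines~$f$. Of the tools of~\cite{BL} listed above, only Kodaira
vanishing remains.

\begin{note}
The incidence surface $X_C$, the proof of
$(\mathrm a)\Rightarrow(\mathrm b)$, and the plan of identifying $X$
with $X_C$ are taken from~\cite{BL}. The self-intersection index of the
ramification curve is computed as in \cite[Section~1.1]{Ku99}. Studying
$|K_X+2H|$ by restriction to curves in $|H|$ is a standard method of
adjunction theory, where scrolls and the Veronese surface are familiar
special cases; see~\cite{BS}, and \cite{Ein,LPS} for branched coverings
of projective spaces. What we add is the observation that, for the dual
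of a nodal curve, the displayed identity lets this method settle the
problem directly. No result of these works is used in the proof.
\end{note}

Section~\ref{sec:easy} contains the easy implication. In
Section~\ref{sec:ram} we show that the ramification curve is smooth, and
Section~\ref{sec:adj} deals with the system $|D|$ and completes the
proof. As in~\cite{BL}, the Chisini conjecture for $C^*$ is obtained
along the way (Corollary~\ref{cor:chisini}).

\section*{Notation, definitions, and standard facts}

We work over $\C$. The varieties called $C$, $C'$, and $X$ are
irreducible. We write $(D_1,D_2)$ for the intersection index of divisors
on a surface and $\sim$ for linear equivalence. For a point $a$ of
$\PP^2$ or of $(\PP^2)^*$, the corresponding line in the other plane
is~$a^\perp$.

\begin{definition}\label{def:simple}
A finite morphism from a smooth projective curve to $\PP^1$ has
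\emph{simple ramification} if over each branch point there is just one
ramification point, and its index is~$2$.
\end{definition}

Let $g$ be the genus of $\hatC$. A point $x\in\hatC$ determines a smooth
branch of $C$. Denote its tangent line by $\gamma(x)\in(\PP^2)^*$, and
the local intersection index of the branch with this line by
$k(x)\ge2$. Thus $C^*=\gamma(\hatC)$. The generality hypothesis
of~\cite{BL} will be used in the following form.

\begin{definition}\label{def:general}
The nodal curve $C$ is \emph{general enough} if

-- $k(x)\le3$ for all $x\in\hatC$;

-- each fiber of $\gamma$ has at most two points;

-- a point $x$ with $k(x)=3$ is the only point of its fiber.
\end{definition}

If $f\colon X\to(\PP^2)^*$ is a finite morphism from a smooth projective
surface, then $n$ denotes its degree, $H$ the pullback of a line, and $R$
the ramification divisor, that is, the divisor of zeros of the Jacobian
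determinant. The branch locus is $f(R)$. The divisor $H$ is ample, and
\begin{equation}\label{eq:R}
(H,H)=n,\qquad R\sim K_X+3H.
\end{equation}

\begin{definition}\label{def:generic}
Such a morphism $f$ is a \emph{generic covering branched over $C^*$} if
$R$ is reduced and irreducible and $f$ maps it birationally onto~$C^*$.
\end{definition}

Besides the adjunction and Riemann--Hurwitz formulas, we need four
textbook facts.

\smallskip
\emph{Duality} \cite[Chapter 2, \S4]{GH}. The morphism
$\gamma\colon\hatC\to C^*$ is the normalization of $C^*$. For general
$x$, the tangent to $C^*$ at $\gamma(x)$ is $\nu(x)^\perp$. The degree of
$C^*$ is given by Pl\"ucker's formula
\begin{equation}\label{eq:class}
m:=\deg C^*=2d+2g-2.
\end{equation}

\emph{Bertini's theorems} \cite[III.10.9 and the remarks after it]{Ha}.
The general member of a linear system on a smooth projective surface is
smooth outside the base locus. If there are no base points and the system
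maps the surface onto a surface, the general member is also irreducible.

\emph{Kodaira vanishing} \cite[Chapter 1, \S2]{GH}. If $H$ is an ample
divisor on a smooth projective surface $X$, then
$H^1(X,\Ooo_X(K_X+H))=0$. By Serre duality $H^1(X,\Ooo_X(-H))=0$ as well,
so all members of $|H|$ are connected.

\emph{Divisors on curves} \cite[IV.3.2]{Ha}. On a smooth projective curve
of genus~$h$, a complete linear system of degree at least $2h$ has no
base points, and one of degree at least $2h+1$ is very ample.

\section{The implication $(\mathrm a)\Rightarrow(\mathrm b)$ in
Theorem~\ref{th.main}}\label{sec:easy}

Following \cite[Section 2]{BL}, put
\[
X_C=\{(x,t)\in\hatC\times(\PP^2)^*\mid t\in\nu(x)^\perp\},\qquad
f_C(x,t)=t.
\]
The next proposition shows that (a) implies (b), with $f=f_C$.

\begin{proposition}\label{prop:XC}
The surface $X_C$ is smooth, and $f_C$ is finite with branch
locus~$C^*$. For $p\notin C$, the curve $f_C^{-1}(p^\perp)$ is the graph
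of $\pr_p\circ\nu$.
\end{proposition}

\begin{proof}
The first projection makes $X_C$ a $\PP^1$-bundle over $\hatC$. The
scheme-theoretic fiber of $f_C$ over $t$ is the divisor $\nu^*(t^\perp)$
on $\hatC$. It is finite, and it is non-reduced exactly when $t^\perp$ is
tangent to a branch of $C$, that is, when $t\in C^*$. If $p\notin C$,
then for every $x$ the lines $\nu(x)^\perp$ and $p^\perp$ meet at the
single point $\pr_p(\nu(x))$.
\end{proof}

\section{Smoothness of the ramification curve}\label{sec:ram}

From now on $C$ is a general enough nodal curve of degree $d>2$.

\begin{proposition}\label{prop:generic}
A morphism $f$ as in condition \textup{(b)} of Theorem~\ref{th.main} is a
generic covering branched over $C^*$, and $\deg f=\deg\pi$.
\end{proposition}

\begin{proof}
The line $p^\perp$ is not contained in the branch locus, so the divisor
$f^*(p^\perp)$ is reduced. Hence we may regard $C'$ as a member of $|H|$,
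and $\deg\pi=n$. By the Riemann--Hurwitz formula for $\pr_p\circ\nu$, the
set $p^\perp\cap C^*$ has $2d+2g-2=m$ points. Now \eqref{eq:R},
adjunction, and the Riemann--Hurwitz formula for $\pi$ give
\[
(R,H)=(K_X+H,H)+2n=2g(C')-2+2n=m.
\]
Since $f$ is finite, it maps each component of $R$ onto $C^*$. So the
cycle $f_*R$ is a multiple of $C^*$, and its degree is
$(R,H)=\deg C^*$. Therefore $f_*R=C^*$: the divisor $R$ has one
component, which has multiplicity one and maps to $C^*$ with degree one.
\end{proof}

The following lemma is classical.

\begin{lemma}\label{lem:dual}
Every singular point of $C^*$ is a node or an ordinary cusp.
\end{lemma}

\begin{proof}
In suitable affine coordinates $(U,V)$, the branch of $C$ given by
$x\in\hatC$ is $s\mapsto(s,v(s))$, where $v(s)=s^k+\cdots$ and $k=k(x)$.
Give the line $V=aU-b$ the coordinates $(a,b)$. Then
\[
\gamma(s)=(v',\,sv'-v)=\bigl(ks^{k-1}+\cdots,\ (k-1)s^k+\cdots\bigr).
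\]
If $k=3$, this is an ordinary cusp, and by Definition~\ref{def:general}
no other branch of $C^*$ passes through it. If $k=2$, it is a smooth
branch with tangent $\{b=0\}=\nu(x)^\perp$, and there is at most one
$x'\ne x$ with $\gamma(x')=\gamma(x)$. For such an $x'$ one has
$k(x')=2$, and $\nu(x')\ne\nu(x)$ because the branches at a node of $C$
have different tangents. So the two branches of $C^*$ are transversal.
\end{proof}

\begin{proposition}\label{prop:smoothR}
If $f$ is a generic covering branched over $C^*$, then $R$ is smooth, and
$df_z\ne0$ for all $z\in X$.
\end{proposition}

\begin{proof}
Assume that $z$ is a singular point of $R$. Put $q=f(z)$ and
$A=\Ooo_{C^*,q}$, and let $\tilde A$ be the normalization of $A$. Since
$R\to C^*$ is finite and birational,
\[
A\subset(f_*\Ooo_R)_q\subset\tilde A.
\]
The second inclusion is strict because $R$ is singular at $z$, while
$\dim_{\C}\tilde A/A\le1$ by Lemma~\ref{lem:dual}. So the first inclusion
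is an equality. It follows that $\Ooo_{R,z}=A$, and $df_z$ is injective
on the Zariski tangent space $T_zR$. But $T_zR=T_zX$ at a singular point
of $R$, and $df_z$ is degenerate since $z\in R$. This contradiction shows
that $R$ is smooth.

If $df_z=0$, then the Jacobian determinant vanishes at $z$ to order at
least two, so $z$ would be a singular point of~$R$.
\end{proof}

\section{The adjoint system of a covering branched over
$C^*$}\label{sec:adj}

Let $f\colon X\to(\PP^2)^*$ be a generic covering branched over $C^*$. By
Proposition~\ref{prop:smoothR}, the curve $R$ is the normalization of
$C^*$, so we identify $R$ with $\hatC$ and $f|_R$ with $\gamma$. In
particular, $R$ has genus $g$ and $(R,H)=m$.

Let $h$ be the genus of a smooth member of $|H|$. By adjunction
and~\eqref{eq:R}, one has $2h-2=m-2n$, which by~\eqref{eq:class} means
that
\begin{equation}\label{eq:genera}
n+h=d+g.
\end{equation}
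Put
\[
D=K_X+2H\sim R-H.
\]

\begin{lemma}\label{lem:numbers}
One has $(D,H)=2h-2+n$ and $(D,D)=n-d$.
\end{lemma}

\begin{proof}
The first equality is the adjunction formula for $H$. The adjunction
formula for $R$, together with \eqref{eq:R} and \eqref{eq:class}, reads
\[
m-2d=2g-2=(K_X+R,R)=2(R,R)-3m.
\]
Thus $(R,R)=2m-d$, and $(D,D)=(R,R)-2m+n=n-d$.
\end{proof}

\begin{proposition}\label{prop:free}
The system $|D|$ cuts out a complete linear system on every smooth curve
$Y\in|H|$, and it has no base points.
\end{proposition}

\begin{proof}
The first assertion follows from Kodaira vanishing and the exact sequence
\[
0\to\Ooo_X(K_X+H)\to\Ooo_X(D)\to\Ooo_Y(D)\to0.
\]
Since $f$ is ramified, $n\ge2$, and the system cut out on $Y$ has degree
$2h-2+n\ge2h$. Hence $|D|$ has no base points on~$Y$.

It remains to find a smooth $Y\in|H|$ through a given point $z\in X$.
Take $Y=f^*L$, where $L$ is a general line through $f(z)$. By Bertini's
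theorem, $Y$ is smooth outside the finite set $f^{-1}(f(z))$. At a point
$w$ of this set, $Y$ is singular only if the tangent space of $L$
contains the image of $df_w$. As $df_w\ne0$ by
Proposition~\ref{prop:smoothR}, each $w$ rules out at most one line~$L$.
\end{proof}

So $|D|$ defines a morphism $\psi\colon X\to\PP^N$, and
$n-d=(D,D)\ge0$. The image of $\psi$ is a surface if and only if this
inequality is strict. We consider the two cases in turn.

\begin{proposition}\label{prop:big}
If $n>d$, then $C$ is a smooth cubic and $n=4$.
\end{proposition}

\begin{proof}
By Bertini's theorems, a general $\Gamma\in|D|$ is smooth and
irreducible. Since $K_X+D=2(D-H)$, adjunction and
Lemma~\ref{lem:numbers} give
\[
0\le g(\Gamma)=1+(D,D)-(D,H)=3-d-2h.
\]
As $d\ge3$, this forces $d=3$ and $h=0$. Then $g=n-3>0$
by~\eqref{eq:genera}. A plane cubic of positive geometric genus is smooth
of genus one, whence $n=4$.
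\end{proof}

\begin{proposition}\label{prop:ruled}
If $n=d$, then $f=f_C\circ\Phi$ for some isomorphism
$\Phi\colon X\to X_C$.
\end{proposition}

\begin{proof}
Choose a smooth $Y\in|H|$. The system cut out by $|D|$ on $Y$ is complete
of degree $2h-2+d\ge2h+1$, so $\psi$ embeds $Y$. The image $Z=\psi(X)$ is
irreducible of dimension at most one, so $Z=\psi(Y)$. Thus $Z$ is a
smooth curve, and $Y$ is a section of $\psi\colon X\to Z$. Every fiber
$F$ of $\psi$, regarded as a divisor, therefore satisfies
\begin{equation}\label{eq:fiber}
(F,H)=1,\qquad (F,D)=0,\qquad (F,R)=(F,D+H)=1.
\end{equation}

By the last of these equalities, $\psi$ maps $R=\hatC$ isomorphically
onto $Z$. We use this to identify $Z$ with $\hatC$, so that the fiber
$F_x$ over $x\in\hatC$ passes through the point $x\in R$. Since $H$ is
ample, the first equality in~\eqref{eq:fiber} shows that $F_x$ is reduced
and irreducible, and that $f$ maps it birationally, hence isomorphically,
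onto a line~$L_x$.

Let $x\in R$ be general. The differential $df_x$ has rank one, and it
vanishes neither on $T_xF_x$ nor on $T_xR$. These two tangent spaces thus
have the same image. In other words, $L_x$ is the tangent to $C^*$ at
$f(x)=\gamma(x)$, and $L_x=\nu(x)^\perp$ by duality.

Consequently, the morphism
\[
\Phi=(\psi,f)\colon X\to\hatC\times(\PP^2)^*
\]
maps a dense subset of $X$, and hence all of $X$, into $X_C$. For every
$x$ it then maps $F_x$ isomorphically onto the fiber
$\{x\}\times\nu(x)^\perp$ of $X_C$. So $\Phi\colon X\to X_C$ is a
bijective morphism of smooth complex varieties, hence an isomorphism, and
$f_C\circ\Phi=f$ by construction.
\end{proof}

\begin{proof}[Proof of $(\mathrm b)\Rightarrow(\mathrm a)$ in
Theorem~\ref{th.main}]
By Proposition~\ref{prop:generic}, the morphism $f$ is a generic covering
branched over $C^*$, of degree $n=\deg\pi$. We have seen that $n\ge d$,
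and $n>d$ is excluded by Proposition~\ref{prop:big} and the hypothesis.
So Proposition~\ref{prop:ruled} applies, and $\Phi$ restricts to an
isomorphism $f^{-1}(p^\perp)\to f_C^{-1}(p^\perp)$ over $p^\perp$. The
first of these coverings of $p^\perp$ is isomorphic to $\pi$ by~(b), and
the second to $\pr_p\circ\nu$ by Proposition~\ref{prop:XC}.
\end{proof}

\begin{note}
The case of Proposition~\ref{prop:big} does occur. A general net of
conics defines a morphism $\PP^2\to\PP^2$ of degree $4$ branched over the
dual of a smooth cubic; this classical example is discussed in
\cite{Ku99} and \cite[Section~4]{BL}. Here $H$ is a conic and $D$ is a
line, in agreement with $(D,D)=4-3$.
\end{note}

Propositions~\ref{prop:big} and~\ref{prop:ruled} also yield the
uniqueness statement of \cite[Section~4]{BL}.

\begin{corollary}\label{cor:chisini}
Let $C$ be a general enough nodal curve of degree $d>2$, and let $f$ be a
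generic covering branched over $C^*$. Then $f$ is isomorphic to $f_C$
over $(\PP^2)^*$, unless $C$ is a smooth cubic and $\deg f=4$. \qed
\end{corollary}

\end{document}
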